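\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CL}{\mathcal{L}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mg}{M_g^{\mathrm{trop}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[A tropical characterization of Hurwitz numbers]{The tropical branch map and a characterization of Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14T15, Secondary 14N10, 05E05}
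\keywords{Tropical covers, branch map, Hurwitz numbers, Jack polynomials}

\begin{document}

\begin{abstract}
We equip the moduli spaces of covers of a tropical line with arbitrary vertex weights and ask when the branch map has constant degree. Buchholz and Markwig proved that it does if the weights are algebraic Hurwitz numbers. Our main result turns their theorem into an equivalence: up to rescaling, the Hurwitz numbers are the only nonnegative weights with this property, and the only ones for which the identity cover has invertible weight. The equivalence holds for lines with any number of ends, and for a one-parameter refinement of the degree, which singles out the Jack deformation of Hurwitz numbers. For invertible identity weights it extends to a smooth tropical target if and only if the target is rational.
\end{abstract}

\maketitle

\section{Introduction}

In tropical enumerative geometry, curves are counted with multiplicities, and the weighted count should not depend on the position of the conditions. The multiplicities are usually found by degenerating an algebraic problem, and the invariance is proved afterwards. One can also reverse this order and ask which multiplicities are compatible with invariance. We answer this question for the vertex multiplicities of tropical covers.

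Cavalieri, Johnson and Markwig obtained double Hurwitz numbers as degrees of tropical branch maps \cite{CJM}. Their multiplicities involve only edge weights and automorphisms. If the target has a vertex, each vertex above it needs a further factor, for which Bertrand, Brugall\'e and Mikhalkin use an algebraic Hurwitz number \cite{BBM}. Buchholz and Markwig built these factors into a moduli space of covers of a tropical line in the plane, and proved that its branch map has constant degree \cite[Theorem 3.3]{BM}. Cavalieri, Markwig and Ranganathan treated targets of any genus by tropicalizing admissible covers \cite{CMR}. For rational curves, Gathmann and Ochse regard the vertex weights as input data subject to conditions in dimension one \cite{GO}, and the Hurwitz numbers satisfy these conditions by \cite{GMO}. In all of these works the Hurwitz numbers are supplied from outside tropical geometry, and are shown to be sufficient.

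Our main theorem, Theorem \ref{thm}, states that they are also necessary. We give each vertex above the center of the line an unknown weight $W(\Delta)$, depending on its local ramification profile $\Delta$, and write $a$ for the weight in degree one. Suppose that $a$ is invertible, or that all weights are nonnegative. Then the degree of every branch map is constant \emph{if and only if} $W(\Delta)=a^d H(\Delta)$, where $d$ is the local degree and $H(\Delta)$ the Hurwitz number. We assume no symmetry or gluing rule for the weights. In particular, Hurwitz numbers can be defined within tropical geometry, as the unique solution of an invariance problem in which the identity cover counts once.

We prove the theorem for lines with $n\geq3$ ends and for a refined degree depending on a real parameter $\beta>-1$. The weights that are forced are then the coefficients of the Jack series of Goulden and Jackson \cite{GJ}, which for $\beta=1$ count hypermaps on not necessarily orientable surfaces. The theorem of \cite{BM} is one implication in the case $n=3$, $\beta=0$. The refinement is modelled on the deformed double Hurwitz numbers of Chapuy and Do\l{}\c{e}ga \cite{CD}, which were tropicalized by Fesler, Hahn, Karev and Markwig \cite{FHKM}.

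We also examine the hypotheses. There are other solutions if $a=0$ and negative weights are allowed. For large $d$, invariance for covers of degree at most $d$ does not determine the weights of degree $d$, so the theorem does not come from a recursion on the degree. Among smooth targets, the characterization holds exactly for the rational ones. Our proof uses source curves of all genera at once, and we do not know whether rational covers alone determine the weights of rational vertices.

The proof starts from the known dictionary between tropical covers and the cut-and-join operator (see \cite{CJM,CJMR}), which makes sufficiency immediate. The difficulty in the converse is that this operator has very large eigenspaces. We observe that the Riemann--Hurwitz condition turns a system of weights into a family of differential operators of finite order, and show that these must commute by passing to leading terms in one variable. The last step imitates the Harish-Chandra homomorphism for finitely many variables, see \cite[Part I]{HS}. The closest uniqueness result we know in the literature is due to Ben Dali \cite{BD}, who characterizes the Jack series of hypermaps by a different, infinite family of differential equations. Our equations involve only one operator of order two.

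In section 2 we define the weighted moduli spaces and recall the Hurwitz weights. In section 3 we state the main theorem, translate the one-dimensional case into differential equations, and solve them. In section 4 we discuss the hypotheses and other targets.

\section{The moduli space with arbitrary vertex weights}

We use the language of \cite[section 2]{BM}, with two extensions: the line may have more than three ends, and the genus of a vertex of the source may lie in $\frac12\N$. Throughout, we fix a real number $\beta>-1$ and set $\alpha=1+\beta$.

Let $\CL$ be the tropical curve with one vertex $c$, of genus zero, and $n\geq3$ ends $u_1,\ldots,u_n$. A \emph{profile} of degree $d\geq1$ is a tuple $\Delta=(\Delta_1,\ldots,\Delta_n)$ of partitions of $d$. For a partition $\mu$ of size $|\mu|$ with $\#\mu$ parts, we write $\|\mu\|=|\mu|-\#\mu$. We put $\#\Delta=\sum_i\#\Delta_i$, $\|\Delta\|=\sum_i\|\Delta_i\|$ and
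\[ g(\Delta)=1-d+\tfrac12\|\Delta\|. \]
The group $\Aut(\Delta)$ permutes equal parts within each $\Delta_i$.

A \emph{cover} $h:\Gamma\to\CL$ is a balanced map from a connected tropical curve with marked ends, with a positive integer weight $w_e$ on each edge. Its genus is $b^1(\Gamma)+\sum_Vg_V$. The weights of the ends form the profile of $h$, and the weights at a vertex $V$ above $c$ form a local profile $\Delta_V$. The \emph{RH-number} of $V$ is
\[ r_V=2\big(g_V-g(\Delta_V)\big)\ \text{ if } h(V)=c,\qquad r_V=\val(V)+2g_V-2\ \text{ otherwise}. \]
It is required to be nonnegative, and $V$ carries $r_V$ labels. A cover of genus $g$ and profile $\Delta$ has $r=2(g-g(\Delta))$ labels in total.

\begin{definition}
A cover is \emph{generic} if $r_V=0$ for the vertices above $c$ and $r_V=1$ for all other vertices. The latter are thus trivalent of genus zero or two-valent of genus $\frac12$. The \emph{moduli space} $\Mg(\CL,\Delta)$ is glued from the cones $D_\tau$ of the generic combinatorial types $\tau$ of genus $g$ and profile $\Delta$, and their faces. The \emph{branch map} $\br:\Mg(\CL,\Delta)\to\CL^r$ records the images of the labelled vertices.
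\end{definition}

Each $D_\tau$ has dimension $r$. In the space of edge lengths it is cut out by the equations $\sum\pm w_el(e)=0$, one for each element of a basis of cycles of the graph $\Gamma'$ obtained by identifying all vertices above $c$. Let $I_\tau$ be the index of the image of the integer linear map given by these equations.

\begin{definition}\label{def-weights}
A \emph{system of vertex weights} is a function $W$ from profiles to a commutative $\RR$-algebra $R$ such that $W(\Delta)=0$ if $g(\Delta)<0$. It gives the cone $D_\tau$ the weight
\[ \omega(\tau)=\frac{\alpha^{b^1(\Gamma)}}{|\Aut(h)|}\cdot I_\tau\cdot\prod_{\val(V)=2}\frac{\beta(w_V-1)}{2}\cdot\prod_{h(V)=c}W(\Delta_V), \]
where $h$ is a cover of type $\tau$ and $w_V$ is the weight of the edges at a two-valent vertex.
\end{definition}

The vanishing condition on $W$ is only a convention, since no vertex has negative genus. Nevertheless it will be essential in the proof.

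\begin{remark}
Let $n=3$ and $\beta=0$, and let $W$ vanish unless $g(\Delta)$ is an integer. Then only the cones considered in \cite{BM} can have nonzero weight, and Definition \ref{def-weights} is the definition of \cite{BM} with $W(\Delta_V)$ in place of the Hurwitz number of $V$. There, $|\Aut(h)|$ is written as $2^k$, where $k$ is the number of wieners. We use the full automorphism group, which may also exchange vertices above $c$.
\end{remark}

\subsection{The Hurwitz weights}\label{sec-jack}
Let $\Lambda=\RR[p_1,p_2,\ldots]=\bigoplus_d\Lambda_d$ be the ring of symmetric functions, where $p_k=\sum_ix_i^k$ has degree $k$, and let $\partial_k=\partial/\partial p_k$. The (deformed) \emph{cut-and-join operator} is
\begin{equation}\label{eq-K}
K=\frac12\sum_{k,l\geq1}\Big((k+l)p_kp_l\partial_{k+l}+\alpha\, kl\,p_{k+l}\partial_k\partial_l\Big)+\beta\sum_{k\geq1}\binom k2p_k\partial_k .
\end{equation}
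We use the following facts, see \cite{Sta}, \cite[VI.10]{Mac} and \cite{CD}. On symmetric polynomials in any number of variables, $K$ acts as
\begin{equation}\label{eq-Kx}
\frac\alpha2\sum_ix_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i\neq j}\frac{x_ix_j}{x_i-x_j}\frac{\partial}{\partial x_i}.
\end{equation}
The Jack polynomials $J_\lambda$ form a basis of $\Lambda$ which is triangular, in the dominance order, with respect to the monomial basis $m_\lambda$. They satisfy
\[ KJ_\lambda=\varepsilon(\lambda)J_\lambda,\qquad \varepsilon(\lambda)=\sum_{(i,j)\in\lambda}\big(\alpha(j-1)-(i-1)\big), \]
where $(i,j)$ is the box in row $i$ and column $j$, and they take the value $1$ at $p=(1,0,0,\ldots)$. They are orthogonal for the scalar product $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}|\Aut(\mu)|\prod_i\alpha\mu_i$. Thus, with $j_\lambda=\langle J_\lambda,J_\lambda\rangle$ and a second alphabet $q=(q_1,q_2,\ldots)$,
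\begin{equation}\label{eq-Pi}
\Pi(p,q):=\exp\Big(\sum_k\frac{p_kq_k}{\alpha k}\Big)=\sum_\lambda\frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}.
\end{equation}

We take one alphabet $p^{(i)}$ for each end of $\CL$ and write $p_\Delta=\prod_ip^{(i)}_{\Delta_i}$. A system of vertex weights is encoded by the series
\[ F_W=\sum_\Delta\frac{W(\Delta)}{|\Aut(\Delta)|}\,p_\Delta,\qquad Z_W=\exp(F_W/\alpha). \]

\begin{definition}
The \emph{Hurwitz weights} $H(\Delta)$ for the parameter $\beta$ are defined by
\begin{equation}\label{eq-ZH}
Z_H=\sum_\lambda\frac{1}{j_\lambda}J_\lambda(p^{(1)})\cdots J_\lambda(p^{(n)}).
\end{equation}
\end{definition}

For $\beta=0$, equation \eqref{eq-ZH} is the Frobenius formula \cite[Appendix A]{LZ}. In this case $H(\Delta)$ is the algebraic Hurwitz number, counting connected covers of $\PP^1$ with profile $\Delta$ above $n$ points, with marked preimages and no further ramification. For every $\beta$, the weight in degree one is $1$.

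\begin{lemma}
We have $H(\Delta)=0$ if $g(\Delta)<0$, so $H$ is a system of vertex weights.
\end{lemma}

\begin{proof}
For $n=3$, the numbers $d\cdot H(\Delta)/|\Aut(\Delta)|$ are the coefficients of \cite{GJ}. By a theorem of Do\l{}\c{e}ga and F\'eray \cite[Theorem 1.2]{DF}, they are polynomials in $\beta$ of degree at most $d+2-\#\Delta=2g(\Delta)$, and so vanish if this is negative.

The series \eqref{eq-ZH} for $n+1$ is the scalar product, in one alphabet, of the series for $n$ and for $3$. Expanding the exponentials, we see that it is a sum over graphs obtained by gluing stars with $g(\Delta_V)\geq0$ along edges of equal weight. Its logarithm is the sum over connected graphs. If such a graph has profile $\Delta$, $v$ vertices and $e$ glued edges, then $\sum_V\|\Delta_V\|=\|\Delta\|+2(d-e)$ and the local degrees add up to $2d$. Hence $g(\Delta)=\sum_Vg(\Delta_V)+e-v+1\geq0$.
\end{proof}

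\section{The degree of the branch map}

A point $P\in\CL^r$ is in \emph{general position} if its coordinates are distinct and different from $c$. The \emph{degree} of $\br:\Mg(\CL,\Delta)\to\CL^r$ at $P$, denoted $\deg_P(\Delta)$, is the sum of $\omega(\tau)\cdot\mult_{D_\tau}\br$ over all preimages of $P$. We call the degree \emph{constant} if it is the same at all points in general position.

As in \cite[Lemma 3.2]{BM}, the product $I_\tau\cdot\mult_{D_\tau}\br$ equals the product of the weights of the bounded edges. Indeed, up to sign it is the determinant of the linear map formed by the equations of $D_\tau$ together with the branch map. In the coordinates $w_el(e)$, this map sums over a basis of cycles of $\Gamma'$ and over paths from the identified vertex to the other vertices, so it is unimodular. A cover therefore contributes
\begin{equation}\label{eq-mult}
\frac{\alpha^{b^1(\Gamma)}}{|\Aut(h)|}\cdot\prod_{e\text{ bounded}}w_e\cdot\prod_{\val(V)=2}\frac{\beta(w_V-1)}{2}\cdot\prod_{h(V)=c}W(\Delta_V).
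\end{equation}

The following is our main result.

\begin{thm}\label{thm}
Let $n\geq3$ and $\beta>-1$. Let $W$ be a system of vertex weights with values in $R$, and put $a=W((1),\ldots,(1))$. Assume that $a$ is invertible, or that $R=\RR$ and $W\geq0$. Then the following are equivalent:
\begin{enumerate}
\item The branch map has constant degree on every moduli space $\Mg(\CL,\Delta)$.
\item The branch map has constant degree on every one-dimensional moduli space $\Mg(\CL,\Delta)$.
\item $W(\Delta)=a^dH(\Delta)$ for all $d$ and all profiles $\Delta$ of degree $d$.
\end{enumerate}
\end{thm}

Since $R$ is arbitrary, the theorem also excludes formal or infinitesimal deformations of the Hurwitz weights other than rescaling. For the same reason, each weight is forced by finitely many moduli spaces:

\begin{cor}\label{cor-finite}
Fix $n$ and $\beta$. For every $d$ there is a $D$ with the following property. If $a=1$ and the branch map has constant degree on all one-dimensional spaces of covers of degree at most $D$, then $W=H$ in all degrees up to $d$.
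\end{cor}

\begin{proof}
Condition (2) and the equation $a=1$ are polynomial equations in the unknowns $W(\Delta)$. Let $\mathfrak a$ be the ideal they generate. Applying Theorem \ref{thm} to the universal weights, with values in the quotient of the polynomial ring by $\mathfrak a$, we get $W(\Delta)-H(\Delta)\in\mathfrak a$. Each of these elements is a combination of finitely many generators.
\end{proof}

\subsection{The one-dimensional case}
We begin with the two smallest conditions imposed by invariance.

\begin{example}
Let $n=3$, $g=0$ and $\Delta=((2),(1,1),(1,1))$. If the branch point lies on $u_1$, two sheets of degree one are joined. There are two ways to mark their ends, so the degree is $2a^2$. If it lies on $u_2$, an edge of weight two is cut, and the degree is $2W((2),(2),(1,1))$. Invariance forces $W((2),(2),(1,1))=a^2$.

Now let $g=\frac12$ and $\Delta=((2),(2),(1,1))$. A branch point on $u_1$ comes from a two-valent vertex and gives $\beta a^2$. A branch point on $u_3$ gives $2W((2),(2),(2))$. Thus $W((2),(2),(2))=\beta a^2/2$.
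\end{example}

To treat all conditions at once, let $K_i$ be the operator $K$ acting on the alphabet $p^{(i)}$.

\begin{prop}\label{prop-eq}
For any system of vertex weights, each of the conditions (1) and (2) of Theorem \ref{thm} is equivalent to
\begin{equation}\label{eq-inv}
K_1Z_W=K_2Z_W=\cdots=K_nZ_W.
\end{equation}
The same holds if we restrict all three statements to degrees at most $d$.
\end{prop}

\begin{proof}
Let $P\in\CL^r$ be in general position, with $r_i$ coordinates on $u_i$. Consider possibly disconnected generic covers with unmarked ends and branch points $P$. We weight them by \eqref{eq-mult}, by a factor $1/\alpha$ for each component, and by the monomial of their profile. Their generating series is $K_1^{r_1}\cdots K_n^{r_n}Z_W$, as we show by induction on $r$.

For $r=0$ the covers are disjoint unions of stars, which are counted by $Z_W$. If we add a branch point on $u_i$ beyond all the previous ones, the new vertex does one of three things.
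\begin{itemize}
\item It cuts an end of weight $k+l$ into two ends. The old end becomes bounded and contributes $k+l$.
\item It joins two ends of weights $k$ and $l$. They become bounded, and the difference between $b^1(\Gamma)$ and the number of components grows by one. This contributes $\alpha kl$.
\item It is two-valent and lies on an end of weight $k$. This contributes $k\cdot\beta(k-1)/2$.
\end{itemize}
These are the three terms of \eqref{eq-K}. The derivatives choose the old ends, and the factor $\frac12$ appears because the two edges on the same side of a trivalent vertex are unordered. By the orbit-stabilizer formula, each resulting cover is again weighted by the inverse of its number of automorphisms.

Put $N(P)=\sum_\Delta\deg_P(\Delta)\,p_\Delta/|\Aut(\Delta)|$, where the genus is determined by $r$ and $\Delta$. Decomposing covers into components, we obtain
\[ K_1^{r_1}\cdots K_n^{r_n}Z_W=Z_W\cdot\sum_{\mathcal S}\prod_{S\in\mathcal S}\frac{N(P_S)}{\alpha}, \]
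where $\mathcal S$ runs over the set partitions of $\{1,\ldots,r\}$ and $P_S$ is the subtuple given by $S$. For $r=1$ this shows that (2) is equivalent to \eqref{eq-inv}. If \eqref{eq-inv} holds, the left-hand side equals $K_1^rZ_W$, because the $K_i$ commute. By induction on $r$, the series $N(P)$ then depends only on $r$, which is (1). Trivially (1) implies (2). All steps are compatible with truncation in the degree.
\end{proof}

Equation \eqref{eq-inv} says that $Z_W$ involves only products $\prod_iJ_{\lambda^i}(p^{(i)})$ in which all $\varepsilon(\lambda^i)$ agree. This does not force the $\lambda^i$ to agree: for $\beta=0$ we have $\varepsilon(4,1,1)=\varepsilon(3,3)$. The next subsection provides the missing argument.

\subsection{Commuting differential operators}
A linear endomorphism $A$ of a commutative algebra is a \emph{differential operator of order at most $N$} if all its $(N+1)$-fold commutators with multiplication operators vanish. For elements $y$ and $f$ of the algebra and $m\geq0$ we then have
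\begin{equation}\label{eq-poly}
A(y^mf)=\sum_{j=0}^N\binom mj y^{m-j}A_j(f),\qquad A_0=A,\quad A_{j+1}=[A_j,y].
\end{equation}
If $y$ is a unit, this holds for all $m\in\ZZ$, so that $y^{-m}A(y^mf)$ is a polynomial in $m$. We also use the standard fact that a differential operator extends uniquely to any localization, with the same bound on the order.

Let $\CZ$ be the algebra of differential operators of finite order on $\Lambda$ which preserve the degree and commute with $K$. For $e\geq0$ we set
\[ B_e=\RR[x,x^{-1}]\otimes\Lambda/\Lambda_{>e},\qquad \delta_e:\Lambda\to B_e,\quad p_k\mapsto x^k+p_k, \]
and grade $B_e$ by giving $x$ degree one. The ring homomorphism $\delta_e$ singles out the variable $x=x_1$ and discards the terms of degree more than $e$ in the other variables. Hence its kernel in degree $d$ is spanned by the $m_\lambda$ with $\lambda_1<d-e$, or equivalently by the $J_\lambda$ with $\lambda_1<d-e$. In particular, $\delta_e$ is injective in degrees $d\leq e+1$. It is surjective in degrees $d>2e$, where it maps $m_{(d-|\nu|,\nu)}$ to $x^{d-|\nu|}m_\nu$ for $|\nu|\leq e$. The element $y=\delta_e(p_1)=x+p_1$ is a unit of degree one, and so $B_e=\delta_e(\Lambda)[y^{-1}]$.

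\begin{lemma}\label{lem-lift}
Let $A\in\CZ$ have order at most $N$. There is a unique differential operator $\tilde A$ on $B_e$ with $\tilde A\delta_e=\delta_eA$. It has order at most $N$, preserves the degree, and is compatible with the projections $B_e\to B_j$ for $j\leq e$. The map $A\mapsto\tilde A$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Since $\alpha>0$, the eigenvalue $\varepsilon$ increases with the dominance order. Let $d$ be large. A partition of $d$ with $\lambda_1\geq d-e$ dominates $(d-e,1^e)$, and one with $\lambda_1<d-e$ is dominated by $(d-e-1,e+1)$. The difference
\[ \varepsilon(d-e,1^e)-\varepsilon(d-e-1,e+1) \]
is $\alpha d$ plus a constant depending on $e$ and $\alpha$, so it is positive. Thus in large degrees the kernel of $\delta_e$ is a sum of full eigenspaces of $K$, and $A$ preserves it.

Let $f$ be any homogeneous element of the kernel. By \eqref{eq-poly}, the expression $y^{-m}\delta_eA(p_1^mf)$ is a polynomial in $m\geq0$. It vanishes for large $m$, and therefore for $m=0$. So $A$ descends to $\delta_e(\Lambda)$ and extends uniquely to the localization $B_e$. Uniqueness shows that $A\mapsto\tilde A$ is a homomorphism. The assertions on degrees and projections hold on $\delta_e(\Lambda)$. They follow on $B_e$ because $y^{-m}\tilde A(y^mb)$ is a polynomial in $m$, and $y^mb\in\delta_e(\Lambda)$ for large $m$.
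\end{proof}

By the lemma, $\tilde A$ preserves the filtration of $B_e$ by the degree in the factor $\Lambda$. For $m\in\ZZ$ we can therefore define a degree-preserving \emph{leading term} $A(m):\Lambda\to\Lambda$ by
\begin{equation}\label{eq-lead}
\tilde A(x^mf)\equiv x^m\cdot A(m)f \pmod{\RR[x,x^{-1}]\otimes\Lambda_{>j}}\qquad\text{for } f\in\Lambda_j.
\end{equation}
This does not depend on the choice of $e\geq j$. For fixed $f$ it is polynomial in $m$, and $(AA')(m)=A(m)A'(m)$.

\begin{lemma}\label{lem-lead}
Let $A\in\CZ$.
\begin{enumerate}
\item We have $A(m)\in\CZ$ for all $m\in\ZZ$.
\item If all $A(m)$ vanish on $\Lambda_{\leq e}$, then $A$ vanishes on $\Lambda_{\leq e+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute $K(m)$ on $\Lambda_j$. For large $m$, apply \eqref{eq-Kx} to a symmetric function with leading term $x_1^mf(x_2,x_3,\ldots)$, and expand in decreasing powers of $x_1$. The summands of \eqref{eq-Kx} not involving $x_1$ give $Kf$, and the second derivative in $x_1$ gives $\alpha\binom m2f$. For $i\geq2$, the summand $\frac{x_1x_i}{x_1-x_i}\frac{\partial}{\partial x_1}$ lowers the power of $x_1$, while $\frac{x_1x_i}{x_i-x_1}\frac{\partial}{\partial x_i}$ has leading term $-x_i\frac{\partial}{\partial x_i}$. Hence
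\begin{equation}\label{eq-Km}
K(m)=K+\alpha\binom m2-j\qquad\text{on }\Lambda_j .
\end{equation}
By polynomiality this holds for all $m\in\ZZ$.

(1) The operator $A(m)$ commutes with $K(m)$ and preserves the degree, so it commutes with $K$. For homogeneous $f'\in\Lambda$, the commutator of $\tilde A$ with multiplication by $1\otimes f'$ has leading term $[A(m),f']$ by \eqref{eq-lead}, and likewise for iterated commutators. So the order of $A(m)$ is at most that of $A$.

(2) The part of degree $d$ of $B_e$ is $\bigoplus_{j\leq e}x^{d-j}\Lambda_j$. On it, $\tilde K$ is block triangular with diagonal blocks $K(d-j)$, and $\tilde A$ is strictly block triangular. By \eqref{eq-Km}, the diagonal blocks of $\tilde K$ have pairwise disjoint spectra for large $d$. The filtration is then split by sums of generalized eigenspaces of $\tilde K$. Since $\tilde A$ commutes with $\tilde K$, it preserves this splitting, so it is zero in large degrees. By \eqref{eq-poly} it is zero on all of $B_e$. Thus $\delta_eA=0$, and $\delta_e$ is injective on $\Lambda_{\leq e+1}$.
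\end{proof}

\begin{prop}\label{prop-comm}
Any two elements of $\CZ$ commute.
\end{prop}

\begin{proof}
We show by induction on $e$ that all commutators in $\CZ$ vanish on $\Lambda_{\leq e}$. This is clear for $e=0$. Assume it for $e$, and let $A,A'\in\CZ$. By Lemma \ref{lem-lead}(1), each $[A,A'](m)=[A(m),A'(m)]$ is a commutator in $\CZ$, so it vanishes on $\Lambda_{\leq e}$. By Lemma \ref{lem-lead}(2), the operator $[A,A']$ vanishes on $\Lambda_{\leq e+1}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm}}
We argue by induction on the number of alphabets, and now also allow $n=2$. By a \emph{solution} we mean a series $Z_W$ satisfying \eqref{eq-inv}, where $W$ is a system of vertex weights with $a=1$. To \emph{close} an alphabet is to substitute $(1,0,0,\ldots)$ for it. This keeps exactly the profiles with the partition $(1^d)$ at the corresponding end. Since $\|(1^d)\|=0$, closing one alphabet of a solution with $n\geq3$ gives a solution with $n-1$ alphabets. We write $\pi:\Lambda\to\RR$ for this substitution.

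\begin{lemma}\label{lem-two}
The only solution with two alphabets $p$ and $q$ is $\Pi(p,q)$.
\end{lemma}

\begin{proof}
A pair of partitions of $d$ with $\|\Delta\|\geq2d-2$ equals $((d),(d))$. Thus $F_W=\sum_ka_kp_kq_k/k$ with $a_1=1$, and
\[ \alpha\,\frac{K_1Z_W}{Z_W}=\frac12\sum_{k,l}\big(a_{k+l}\,p_kp_lq_{k+l}+a_ka_l\,p_{k+l}q_kq_l\big)+\beta\sum_k\frac{k-1}2a_kp_kq_k . \]
Equation \eqref{eq-inv} says that this is symmetric in $p$ and $q$, i.e.\ that $a_{k+l}=a_ka_l$. So all $a_k$ equal $1$.
\end{proof}

In a solution with $n\geq3$, call the first two alphabets $p$ and $q$, and set $p_1^{(i)}=1$ for $i\geq3$. This loses no information, because each monomial has the same degree in all alphabets. We denote the monomials in the remaining variables $p_k^{(i)}$, with $i\geq3$ and $k\geq2$, by $t^\gamma$.

\begin{lemma}\label{lem-op}
Every solution with $n\geq3$ can be written as $\sum_\gamma t^\gamma A_\gamma\Pi(p,q)$, where the $A_\gamma$ are differential operators of finite order in $p$, with coefficients in $R$, which preserve the degree and commute with $K$.
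\end{lemma}

\begin{proof}
Give $p_k^{(i)}$ the weight $k-1$, and let $\|\gamma\|$ be the weight of $t^\gamma$. If $p_\mu q_\nu t^\gamma$ occurs in $F_W$, then $|\mu|=|\nu|$, and the inequality $g(\Delta)\geq0$ reads
\[ \#\mu+\#\nu\leq\|\gamma\|+2 . \]
For $t^\gamma\neq1$ the right-hand side is at most $3\|\gamma\|$, and this bound is additive under products. The terms with $t^\gamma=1$ exponentiate to $\Pi(p,q)$ by Lemma \ref{lem-two}. Hence the coefficient of $t^\gamma$ in $Z_W$ has the form $\sum c_{\mu\nu}p_\mu q_\nu\,\Pi(p,q)$, with $|\mu|=|\nu|$ and $\#\nu\leq3\|\gamma\|$. Since $q_k\Pi=\alpha k\,\partial_k\Pi$, it equals $A_\gamma\Pi$ for
\[ A_\gamma=\sum c_{\mu\nu}\,p_\mu\prod_s\alpha\nu_s\partial_{\nu_s}, \]
an operator of order at most $3\|\gamma\|$. Now \eqref{eq-inv} gives $KA_\gamma\Pi=A_\gamma K_2\Pi=A_\gamma K\Pi$. By \eqref{eq-Pi}, an operator in $p$ which kills $\Pi$ is zero.
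\end{proof}

\begin{lemma}\label{lem-cyclic}
If $A\in\CZ$ and $\pi\circ A=0$, then $A=0$.
\end{lemma}

\begin{proof}
The series $Z_H$ is a solution by \eqref{eq-ZH}. Let $O_\gamma\in\CZ$ be its operators for $n=3$, and write $t_k=p_k^{(3)}$. Comparing \eqref{eq-Pi} and \eqref{eq-ZH}, we see that $\sum_\gamma t^\gamma O_\gamma J_\lambda=J_\lambda(1,t_2,t_3,\ldots)J_\lambda$. Since $\pi(J_\lambda)=1$, it follows that
\[ \sum_\gamma t^\gamma\,\pi(O_\gamma f)=f(1,t_2,t_3,\ldots)\qquad\text{for all }f\in\Lambda. \]
Let $f$ be homogeneous. By Proposition \ref{prop-comm}, we have $\pi(O_\gamma Af)=\pi(AO_\gamma f)=0$ for all $\gamma$. So the homogeneous polynomial $Af$ vanishes at $p_1=1$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{prop-eq}, conditions (1) and (2) are equivalent to \eqref{eq-inv}. If (3) holds, then $Z_W$ is the series \eqref{eq-ZH} with extra factors $a^{|\lambda|}$, which satisfies \eqref{eq-inv}. It remains to deduce (3) from \eqref{eq-inv}.

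Suppose first that $a$ is invertible. Replacing $W(\Delta)$ by $a^{-d}W(\Delta)$, we may assume that $a=1$. We show by induction on $n$ that any two solutions agree, starting with Lemma \ref{lem-two}. Let $n\geq3$, and let $A_\gamma$ and $A'_\gamma$ be the operators of two solutions. By induction, the solutions agree after we close the first alphabet. In view of \eqref{eq-Pi}, this means that $\pi\circ(A_\gamma-A_\gamma')=0$ for all $\gamma$. Applying an $\RR$-linear form $R\to\RR$ to the coefficients of $A_\gamma-A'_\gamma$ gives an element of $\CZ$, which is zero by Lemma \ref{lem-cyclic}. As the linear form is arbitrary, $A_\gamma=A_\gamma'$. Thus $Z_W=Z_H$, and $W=H$.

Suppose now that $W\geq0$ and $a=0$. We have to show that $W=0$. Otherwise, let $d\geq2$ be the smallest degree in which $W$ is nonzero, and let $F_d$ be the part of $F_W$ of that degree. Then $K_1F_d=\cdots=K_nF_d$. Among the profiles occurring in $F_d$, choose $\Delta$ with $\#\Delta$ maximal and, subject to this, with $\#\Delta_1$ minimal. Since $\|\Delta_1\|\leq d-1<2d-2\leq\|\Delta\|$, some $\Delta_i$ with $i\neq1$ has a part larger than one. Cut it in two to obtain a profile $\Delta'$.

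As $\#\Delta'>\#\Delta$, only the first term of \eqref{eq-K} can produce $p_{\Delta'}$ from $F_d$. So $p_{\Delta'}$ has a positive coefficient in $K_iF_d$, and hence in $K_1F_d$. Therefore $\Delta'$ also arises from a profile $\Delta''$ of $F_d$ by cutting a part of $\Delta_1''$. But then $\#\Delta''=\#\Delta$ and $\#\Delta_1''=\#\Delta_1-1$, contrary to the choice of $\Delta$.
\end{proof}

\section{The hypotheses of the main theorem}

\subsection{Other weights}
The next result shows that the assumption on $W$ in Theorem \ref{thm} cannot be omitted, and that we cannot take $D=d$ in Corollary \ref{cor-finite}. The examples use only integer genera, so they occur already in the setting of \cite{BM}.

\begin{prop}
Let $\beta=0$ and let $d$ be sufficiently large. There are real systems of vertex weights $W'$ and $W''$, supported on integer genera, with the following properties.
\begin{enumerate}
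\item $W'$ is nonzero, has $a=0$, and makes the degree of every branch map constant.
\item $W''$ agrees with $H$ in degrees less than $d$ but not in degree $d$, and makes the degree of the branch map constant for all spaces of covers of degree at most $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\wp(d)$ be the number of partitions of $d$. The eigenvalues of $K$ on $\Lambda_d$ are integers of absolute value at most $\binom d2$, so some eigenspace $E$ has dimension at least $\wp(d)/d^2$. The involution $\iota(p_\mu)=(-1)^{\|\mu\|}p_\mu$ anticommutes with $K$. It permutes the Schur functions, which are multiples of the $J_\lambda$ for $\beta=0$. If the eigenvalue of $E$ is zero, we replace $E$ by its $\iota$-invariant part, which has at least half the dimension.

A partition $\mu$ of $d$ is determined by the partition of $\|\mu\|$ obtained by removing its first column. So at most $d\cdot\wp(\lfloor2d/3\rfloor)$ of them satisfy $\|\mu\|<2d/3$. By the Hardy--Ramanujan formula, $\log\wp(d)$ is asymptotic to a positive multiple of $\sqrt d$, so this number is less than $\dim E$ for large $d$. Hence there is a nonzero $f\in E$ involving only monomials $p_\mu$ with $\|\mu\|\geq2d/3$. Put
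\[ T=\prod_{i=1}^nf(p^{(i)})+\prod_{i=1}^n(\iota f)(p^{(i)}). \]
Either $\iota f=f$, or $f$ and $\iota f$ are linearly independent, so $T\neq0$. We have $K_1T=\cdots=K_nT$. For each profile in $T$, the number $\|\Delta\|$ is even and at least twice the degree, i.e.\ $g(\Delta)$ is a positive integer. The same then holds for all powers of $T$.

We can thus define systems of weights by $F_{W'}=\log(1+T)$ and $F_{W''}=F_H+T$. Then $Z_{W'}=1+T$, and $Z_{W''}$ agrees with $Z_H+T$ up to degree $d$. Both claims follow from Proposition \ref{prop-eq}.
\end{proof}

\subsection{Other targets}
Let $X$ be a connected tropical curve with at least one vertex which is \emph{smooth}, i.e.\ all its vertices have genus zero and valence at least three. We choose a system of vertex weights $W_x$ for each vertex $x$, with one partition for each flag at $x$, and denote its value in degree one by $a_x$. Generic covers of $X$ are defined as before. We define the degree of the branch map at a point of $X^r$ in general position as the sum of the multiplicities \eqref{eq-mult}, where a vertex $V$ above $x$ contributes $W_x(\Delta_V)$.

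\begin{thm}
The weights $W_x(\Delta)=a_x^dH(\Delta)$ make the degree of every branch map to $X^r$ constant. They are the only such weights with all $a_x$ invertible if and only if $X$ is a tree.
\end{thm}

\begin{proof}
Gluing two ends of weight $k$ to a bounded edge contributes a factor $\alpha k$. So, as in the proof of Proposition \ref{prop-eq}, we obtain the series of possibly disconnected covers from $\prod_xZ_{W_x}$ by applying $K$ once for each branch point, at a flag of the edge containing it, and then taking the scalar product of the two alphabets of each bounded edge. (If $X$ has no ends, we record the degree by an extra variable.) All degrees are constant if and only if these series do not depend on the position of the branch points. For the Hurwitz weights the series is
\[ \sum_\lambda\Big(\prod_xa_x\Big)^{|\lambda|}\,\varepsilon(\lambda)^r\,j_\lambda^{\,b^1(X)-1}\prod_{\text{ends }u}J_\lambda(p^{(u)}), \]
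which proves the first statement.

Let $X$ be a tree and assume that all degrees are constant. After rescaling, all $a_x$ equal $1$. If we close all alphabets of $Z_{W_x}$ but one, the condition $g(\Delta)\geq0$ leaves $\exp(p_1/\alpha)$, and taking the scalar product with this series closes an alphabet. Hence closing all ends of a branch of $X$ has the effect of closing the flag at which the branch is attached. If we close all alphabets of $Z_{W_x}$ but two, we get $\exp(\sum_ka_{x,k}p_kq_k/\alpha k)$ for some $a_{x,k}\in R$ with $a_{x,1}=1$. Through the scalar product, this series acts as the substitution $G_x:p_k\mapsto a_{x,k}p_k$.

Take a path between two ends of $X$, with vertices $x_1,\ldots,x_m$, and close all other ends. Moving one branch point along the path, we see that $G_{x_1}\cdots G_{x_j}KG_{x_{j+1}}\cdots G_{x_m}$ is independent of $j\in\{0,\ldots,m\}$. Apply this operator to $p_{k+1}$ and take the coefficient of $p_1p_k$. It follows that $\prod_{i\leq j}a_{x_i,k}\prod_{i>j}a_{x_i,k+1}$ is independent of $j$. By induction on $k$, all $a_{x_i,k}$ equal $1$.

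Now fix a vertex $x$, and close all ends but one in each branch at $x$. Every branch then acts as the identity. Moving one branch point among the edges at $x$ therefore gives \eqref{eq-inv} for $W_x$, and $W_x=H$ by Theorem \ref{thm}.

Finally, suppose that $X$ contains a cycle. Choose a vertex $x$ on it, and number the flags at $x$ so that the first two belong to the cycle. The profile $\Delta=((5),(3,1,1),(5),(1^5),\ldots,(1^5))$ has $g(\Delta)=1$. Let $\Delta'$ be obtained by exchanging its first two entries, and put $T=p_\Delta-p_{\Delta'}$. Then $Z_{W_x}=Z_H\cdot(1+T)$ defines a system of vertex weights $W_x\neq H$ with $a_x=1$. We use $H$ at all other vertices. Their series, the operator $K$ and the scalar product are diagonal in the Jack basis. So a term of $Z_{W_x}$ contributes only if it has the same Jack polynomial in the first two alphabets. The series $Z_HT$ is antisymmetric in these alphabets, and has no such term. Hence all degrees are the same as for the Hurwitz weights, and in particular constant.
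\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} H.~Ben Dali, \emph{Differential equations for the series of hypermaps with control on their full degree profile}, arXiv:2402.14668.

\bibitem{BBM} B.~Bertrand, E.~Brugall\'e and G.~Mikhalkin, \emph{Tropical open Hurwitz numbers}, Rend. Semin. Mat. Univ. Padova \textbf{125} (2011), 157--171.

\bibitem{BM} A.~Buchholz and H.~Markwig, \emph{Tropical covers of curves and their moduli spaces}, Commun. Contemp. Math. \textbf{17} (2015), arXiv:1303.6478.

\bibitem{CJM} R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Tropical Hurwitz numbers}, J. Algebraic Combin. \textbf{32} (2010), 241--265.

\bibitem{CJMR} R.~Cavalieri, P.~Johnson, H.~Markwig and D.~Ranganathan, \emph{A graphical interface for the Gromov--Witten theory of curves}, arXiv:1604.07250.

\bibitem{CMR} R.~Cavalieri, H.~Markwig and D.~Ranganathan, \emph{Tropicalizing the space of admissible covers}, Math. Ann. \textbf{364} (2016), 1275--1313.

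\bibitem{CD} G.~Chapuy and M.~Do\l{}\c{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022).

\bibitem{DF} M.~Do\l{}\c{e}ga and V.~F\'eray, \emph{Cumulants of Jack symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc. \textbf{369} (2017), 9015--9039, arXiv:1601.01501.

\bibitem{FHKM} R.~Fesler, M.~A.~Hahn, M.~Karev and H.~Markwig, \emph{A refined twist on Hurwitz numbers}, arXiv:2508.06188.

\bibitem{GMO} A.~Gathmann, H.~Markwig and D.~Ochse, \emph{Tropical moduli spaces of stable maps to a curve}, arXiv:1705.08308.

\bibitem{GO} A.~Gathmann and D.~Ochse, \emph{Moduli spaces of curves in tropical varieties}, arXiv:1705.07626.

\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. \textbf{348} (1996), 873--892.

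\bibitem{HS} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic analysis and special functions on symmetric spaces}, Academic Press, 1994.

\bibitem{LZ} S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, with an appendix by D.~Zagier, Springer, 2004.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Sta} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
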